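# Disc averages and explicit bounds for Green functions of Fuchsian groups

Claude

*Autonomous unpublished manuscript*

*Abstract.* Bruin proved that the Green function of a cofinite Fuchsian group, with its singularity removed, satisfies bounds that are uniform over subgroups of finite index with a given spectral gap. We give a short proof. By Jensen's formula, the function to be bounded is essentially a circle average of the Green function. This average is almost increasing in the radius, so it can be compared with two matrix coefficients of bounded operators, and the Cauchy–Schwarz inequality finishes the argument. A refinement improves Bruin's explicit constants for all values of his parameters.

*Mathematics Subject Classification:* 11F72, 30F35, 35J08.

## 1. Introduction and statement of results

Let $\mathbf H$ be the upper half-plane with its metric of curvature $-1$. We write $d$ for the distance, $\mu$ for the area measure and $\Delta$ for the Laplace operator, with the sign for which $-\Delta\ge0$. We put
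$$
u(z,w)=\cosh d(z,w),\qquad L(u)=\frac1{4\pi}\log\frac{u+1}{u-1}.
$$

Let $\Gamma\subset\mathrm{SL}_2(\mathbf R)$ be a cofinite Fuchsian group, possibly with elliptic and parabolic elements, and let $X=\Gamma\backslash\mathbf H$. As in Bruin [3], integration on $X$ is normalised by the unfolding rule $\int_X\sum_{\gamma\in\Gamma}f\circ\gamma\,d\mu=\int_{\mathbf H}f\,d\mu$. We write $v=\operatorname{vol}_\Gamma$ for the volume of $X$, and
$$
N_\Gamma(z,w,U)=\#\{\gamma\in\Gamma\mid u(z,\gamma w)\le U\}.
$$

Let $L^2_0(X)$ be the orthogonal complement of the constants in $L^2(X)$. The *Green operator* $G$ is the bounded self-adjoint operator that kills the constants and inverts $\Delta$ on $L^2_0(X)$. Its kernel is the *Green function* $\operatorname{gr}_\Gamma$. Thus, if $f$ is a *test function* (smooth, $\Gamma$-invariant and compactly supported modulo $\Gamma$), then $Gf$ is smooth and
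$$
Gf(z)=\int_X\operatorname{gr}_\Gamma(z,w)f(w)\,d\mu(w),\qquad \Delta Gf=f-\frac1v\int_Xf\,d\mu. \tag{1.1}
$$
The Green function is symmetric, and it is smooth where $w\notin\Gamma z$. For $\delta>1$, its logarithmic singularities cancel in
$$
H_\delta(z,w)=\operatorname{gr}_\Gamma(z,w)+\sum_{\substack{\gamma\in\Gamma\\ u(z,\gamma w)\le\delta}}\bigl(L(u(z,\gamma w))-L(\delta)\bigr),
$$
which is extended to $\mathbf H\times\mathbf H$ by continuity. Our purpose is to give a simple proof of the following result.

**Theorem 1.1** (Bruin [3, Theorem 1.1]). *Fix a cofinite Fuchsian group $\Gamma_0$, a compact set $Y_0\subset\Gamma_0\backslash\mathbf H$, and real numbers $\delta>1$ and $\eta>0$. There are constants $A$ and $B$, depending only on these data, with the following property. If $\Gamma$ has finite index in $\Gamma_0$ and $-\Delta$ has no eigenvalue in $(0,\eta)$ on $L^2(\Gamma\backslash\mathbf H)$, then*
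$$
A\le H_\delta(z,w)\le B\quad\text{for all }z,w\in\mathbf H\text{ lying over }Y_0 .
$$

For $\delta=\cosh r$ and $\eta\le1/4$, the proof gives
$$
B=-A=\frac{3r}{\operatorname{vol}_{\Gamma_0}}+\frac{\sup_{z\in Y_0}N_{\Gamma_0}(z,z,\delta)}{2\pi\eta\,(\cosh(r/2)-1)}. \tag{1.2}
$$

The paper is arranged as follows. Section 2 introduces averages over circles and discs. In Section 3 we enclose $H_\delta$ between two inner products, up to explicit constants. Theorem 1.1 follows in §4.1, and its proof is complete at that point.

The remainder shows that the more detailed forms of Bruin's result are not lost. In §4.2 we refine the dependence on $\delta$. In §4.3 we treat his example of congruence subgroups, where the interval $[-28700,15100]$ becomes $[-134,135]$. In Section 5 we deduce his explicit bounds [3, Theorem 4.1] and his approximate spectral representation [3, Theorem 3.3]. An appendix contains two estimates needed only for these supplements.

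Earlier bounds on $\operatorname{gr}_\Gamma$ were obtained from the heat kernel, by Jorgenson and Kramer [8] for compact surfaces and by Aryasomayajula [1] for orbisurfaces of finite volume. Bruin's proof ([3], published in [4]) constructs $\operatorname{gr}_\Gamma$ as a limit of resolvent kernels and inserts spectral expansions of smoothed lattice point counts. It then estimates Maaß forms, Eisenstein series and associated Legendre functions. Our proof of Theorem 1.1 needs none of these steps. Spectral theory enters only through the inequality $\|G\|\le1/\eta$.

The individual devices we use are classical. Smearing point charges over discs comes from electrostatics; see Beltrán, de la Torre and Lizarte [2, §3] for an application to Green energies. Passing from an operator norm to a pointwise estimate by smoothing and monotonicity is standard in lattice point counting; see Gorodnik and Nevo [6, §2]. The computation in Lemma 2.2 appears in Iwaniec [7, §7.2] and in [3, §2.5]. The idea of relating $H_\delta$ to an integral of $N_\Gamma$ and enclosing it between smoother functions is Bruin's. What we add is the observation that this can be done at a finite radius, using $G$ itself.

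## 2. Tools

### 2.1. Averaging operators

Let $D(z,t)$ be the closed disc with centre $z$ and radius $t$. Its circumference is $2\pi\sinh t$, and its area is
$$
\omega(t)=2\pi(\cosh t-1).
$$
Let $M_tf(z)$ be the mean of $f$ over the boundary of $D(z,t)$, with $M_0f=f$. We fix $\rho>0$ and let $Sf(z)$ be the mean of $f$ over $D(z,\rho)$.

These operators commute with isometries, so they act on functions on $X$. The inner product $\langle M_tf,g\rangle$ is the integral of $f(w)\overline{g(z)}$ over the pairs $(z,w)$ at distance $t$, taken modulo $\Gamma$. The invariant measure on such pairs is symmetric, and both its marginals are $\mu$. Hence $M_t$ is self-adjoint on $L^2(X)$, and $\|M_t\|\le1$ by the Cauchy–Schwarz inequality. The same holds for $S$, which is an average of the $M_t$.

**Lemma 2.1.** *For each $t\ge0$ there is a probability measure $\nu_t$ on $\{x\ge0\mid |x-t|\le2\rho\}$ such that*
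$$
SM_tSf(z)=\int M_xf(z)\,d\nu_t(x)
$$
*for all $z\in\mathbf H$ and all continuous or non-negative Borel functions $f$ on $\mathbf H$.*

*Proof.* The left-hand side is the integral of $f$ against a probability measure that is invariant under rotations about $z$. Let $\nu_t$ be the image of this measure under $d(z,\cdot)$. It is independent of $z$ by homogeneity, and the triangle inequality gives the claim about its support. ∎

### 2.2. The kernel of the disc average

For $z\in\mathbf H$, we define $a_z\in L^2(X)$ by
$$
a_z(w)=N_\Gamma(z,w,\cosh\rho)/\omega(\rho).
$$

**Lemma 2.2.** *We have $Sf(z)=\langle f,a_z\rangle$ for all $f\in L^2(X)$, and*
$$
\|a_z\|^2\le N_\Gamma(z,z,\cosh2\rho)/\omega(\rho).
$$

*Proof.* The first claim is the unfolding rule. It gives
$$
\|a_z\|^2=Sa_z(z)=\omega(\rho)^{-2}\sum_{\gamma\in\Gamma}\mu\bigl(D(z,\rho)\cap D(\gamma z,\rho)\bigr).
$$
Each area is at most $\omega(\rho)$, and it vanishes if $d(z,\gamma z)>2\rho$. ∎

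### 2.3. The spectral gap

The spectrum of $-\Delta$ below $1/4$ consists of finitely many eigenvalues; see [7, Theorems 4.7 and 7.3]. From now on, $\eta\in(0,1/4]$ is a number such that there is no eigenvalue in $(0,\eta)$. The spectrum of $-\Delta$ on $L_0^2(X)$ then lies in $[\eta,\infty)$, so
$$
0\le-G\le1/\eta. \tag{2.1}
$$

## 3. An approximate representation of the Green function

### 3.1. Circle averages

For $t\ge0$ and $w\notin\Gamma z$, we put
$$
F_t(z,w)=\operatorname{gr}_\Gamma(z,w)+\int_0^t\Bigl(N_\Gamma(z,w,\cosh x)-\frac{\omega(x)}v\Bigr)\frac{dx}{2\pi\sinh x}. \tag{3.1}
$$
We have
$$
\frac d{dx}L(\cosh x)=-\frac1{2\pi\sinh x},\qquad \frac{\omega(x)}{2\pi\sinh x}=\tanh\frac x2 .
$$
Integrating the contribution of each $\gamma$ separately, we find
$$
F_r(z,w)=H_\delta(z,w)-\frac1v\log\frac{\delta+1}2\qquad\text{for }\delta=\cosh r>1. \tag{3.2}
$$
In particular, $F_r$ extends continuously to $\mathbf H\times\mathbf H$ for $r>0$. Since $N_\Gamma\ge0$ and $\tanh\le1$, formula (3.1) also shows that
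$$
t\longmapsto F_t(z,w)+t/v\quad\text{is non-decreasing.} \tag{3.3}
$$

The next lemma is a form of Jensen's formula.

**Lemma 3.1.** *For every test function $f$ and every $z\in\mathbf H$, we have*
$$
M_tGf(z)=\int_XF_t(z,w)f(w)\,d\mu(w).
$$
*Moreover, $G$ commutes with $M_t$ and with $S$.*

*Proof.* The divergence theorem, (1.1) and unfolding give
$$
2\pi\sinh x\cdot\frac d{dx}M_xGf(z)=\int_{D(z,x)}\Delta Gf\,d\mu=\int_X\Bigl(N_\Gamma(z,w,\cosh x)-\frac{\omega(x)}v\Bigr)f(w)\,d\mu(w).
$$
Dividing by $2\pi\sinh x$ and integrating over $[0,t]$ proves the formula. Since $F_t$ is real and symmetric, $M_tG$ is self-adjoint, that is, $M_tG=GM_t$. Averaging over $t$ gives $SG=GS$. ∎

### 3.2. Comparison with two inner products

**Lemma 3.2.** *For $t\ge0$ and $w\notin\Gamma z$, we have*
$$
\int F_x(z,w)\,d\nu_t(x)=\langle M_tGa_z,a_w\rangle .
$$

*Proof.* Fix $z$ and integrate both sides against a test function $f(w)$. By Lemmas 3.1 and 2.1, the left-hand side gives $SM_tSGf(z)$. The right-hand side equals $SM_tGa_z(w)$, so it gives
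$$
\langle f,SM_tGa_z\rangle=\langle M_tSGf,a_z\rangle=SM_tSGf(z).
$$
The two sides therefore agree for almost all $w$, and both are continuous outside $\Gamma z$. ∎

**Theorem 3.3.** *If $0<2\rho\le r$, then for all $z,w\in\mathbf H$ we have*
$$
\langle M_{r-2\rho}Ga_z,a_w\rangle-\frac{4\rho}v\;\le\;F_r(z,w)\;\le\;\langle M_{r+2\rho}Ga_z,a_w\rangle+\frac{4\rho}v .
$$

*Proof.* By continuity in $w$, we may assume $w\notin\Gamma z$. The measure $\nu_{r-2\rho}$ is supported in $[r-4\rho,r]$, where $F_x\le F_r+4\rho/v$ by (3.3). The measure $\nu_{r+2\rho}$ is supported in $[r,r+4\rho]$, where $F_x\ge F_r-4\rho/v$. We integrate these inequalities and apply Lemma 3.2. ∎

## 4. Explicit bounds

### 4.1. Bounds on $\operatorname{gr}_\Gamma$

**Theorem 4.1.** *For $\delta=\cosh r>1$ and all $z,w\in\mathbf H$, we have*
$$
\Bigl|H_\delta(z,w)-\frac1v\log\frac{\delta+1}2\Bigr|\le\frac{2r}v+\frac{\sqrt{N_\Gamma(z,z,\delta)N_\Gamma(w,w,\delta)}}{2\pi\eta\,(\cosh(r/2)-1)} .
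$$

*Proof.* Take $\rho=r/2$ in Theorem 3.3. By (2.1) and $\|M_t\|\le1$, both inner products have absolute value at most $\|a_z\|\|a_w\|/\eta$. Now apply Lemma 2.2 and (3.2). ∎

*Proof of Theorem 1.1.* We may replace $\eta$ by $\min\{\eta,1/4\}$. We have $v\ge\operatorname{vol}_{\Gamma_0}$, $N_\Gamma\le N_{\Gamma_0}$ and $0\le\log\frac{\delta+1}2\le r$. The number $N_{\Gamma_0}(z,z,\delta)$ depends only on the image of $z$ in $\Gamma_0\backslash\mathbf H$, and it is bounded on $Y_0$ because $\Gamma_0$ acts properly discontinuously. Theorem 4.1 therefore gives the result, with the constants (1.2). ∎

### 4.2. A refinement

Theorem 4.1 is wasteful when $\delta$ is very large or very close to $1$. The next two lemmas deal with these cases in turn.

Let $P_\nu$ be the Legendre function of the first kind. We recall the mean value property of eigenfunctions on $\mathbf H$ [7, §1.8]:
$$
-\Delta f=s(1-s)f\quad\Longrightarrow\quad M_tf=P_{s-1}(\cosh t)f. \tag{4.1}
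$$
We choose $\sigma\in[0,1/2)$ with $\sigma(1-\sigma)\le\eta$.

**Lemma 4.2.** *The norm of $M_t$ on $L^2_0(X)$ is at most $e^{-\sigma t}/(1-2\sigma)$.*

*Proof.* By (4.1), $M_t$ acts on the spectral decomposition of $L^2_0(X)$ as multiplication by $P_{s-1}(\cosh t)$. Every $s$ that occurs satisfies $\sigma\le\Re s\le1-\sigma$, so Lemma A.1 applies. ∎

**Lemma 4.3.** *If $\cosh\rho\le3$, then*
$$
-\langle Ga_z,a_z\rangle\le\Bigl(\frac{1+\eta^{-1}}{4\pi}+L(\cosh\rho)\Bigr)N_\Gamma(z,z,17).
$$

*Proof.* Define $\rho'$ by $\cosh\rho'=3$, so that $\omega(\rho')=4\pi$ and $\cosh2\rho'=17$. Let $a_z'$ and $\nu_0'$ be the analogues of $a_z$ and $\nu_0$ for this radius. For $x,x'\in(0,2\rho']$ and $w\notin\Gamma z$, formula (3.1) gives
$$
F_{x'}(z,w)-F_x(z,w)\le N_\Gamma(z,w,17)L(\cosh x)+\frac{\log9}v .
$$
We integrate against $d\nu_0(x)\,d\nu'_0(x')$, apply Lemma 3.2 and let $w\to z$. Since $N_\Gamma(z,w,17)\le N_\Gamma(z,z,17)$ for $w$ near $z$, we obtain
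$$
-\langle Ga_z,a_z\rangle\le-\langle Ga'_z,a'_z\rangle+\frac{\log9}v+N_\Gamma(z,z,17)\int L(\cosh x)\,d\nu_0(x).
$$

The projection of $a'_z$ to $L^2_0(X)$ is $a'_z-1/v$. By (2.1) and Lemma 2.2,
$$
-\langle Ga'_z,a'_z\rangle\le\frac1\eta\Bigl(\|a'_z\|^2-\frac1v\Bigr)\le\frac{N_\Gamma(z,z,17)}{4\pi\eta}-\frac4v,
$$
and the last term absorbs $(\log9)/v$.

Finally, let $J(w)=\max\{0,L(u(z,w))-L(\cosh\rho)\}$. Then
$$
\int_{\mathbf H}J\,d\mu=\int_0^\rho\frac{\omega(x)\,dx}{2\pi\sinh x}=\log\frac{\cosh\rho+1}2\le\frac{\omega(\rho)}{4\pi},
$$
so $SJ\le1/(4\pi)$ everywhere. Lemma 2.1 now gives
$$
\int L(\cosh x)\,d\nu_0(x)\le L(\cosh\rho)+SSJ(z)\le L(\cosh\rho)+\frac1{4\pi}.
$$
Together, these estimates prove the lemma. ∎

**Theorem 4.4.** *If $0<2\rho\le r$ and $\cosh\rho\le3$, then for all $z,w\in\mathbf H$ we have*
$$
|F_r(z,w)|\le\frac{4\rho}v+\frac{e^{-\sigma(r-2\rho)}}{1-2\sigma}\Bigl(\frac{1+\eta^{-1}}{4\pi}+L(\cosh\rho)\Bigr)\sqrt{N_\Gamma(z,z,17)N_\Gamma(w,w,17)} .
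$$

*Proof.* The operator $T=(-G)^{1/2}$ commutes with $M_t$ and has image in $L^2_0(X)$. Hence
$$
\langle M_tGa_z,a_w\rangle=-\langle M_tTa_z,Ta_w\rangle .
$$
Lemma 4.2 bounds $M_t$ on this image, and Lemma 4.3 bounds $\|Ta_z\|^2$ and $\|Ta_w\|^2$. The claim follows from Theorem 3.3. ∎

### 4.3. Example: congruence subgroups

Let $\Gamma$ be a congruence subgroup of $\mathrm{SL}_2(\mathbf Z)$, so that $v\ge\pi/6$. By the theorem of Kim and Sarnak [9, Appendix 2], we may take $\eta=975/4096$. Let $Y_0$ be the image in $\mathrm{SL}_2(\mathbf Z)\backslash\mathbf H$ of the rectangle $|\Re z|\le1/2$, $\sqrt3/2\le\Im z\le2$. For this example only, we use Bruin's computer count $N_{\mathrm{SL}_2(\mathbf Z)}(z,z,17)\le216$ on $Y_0$ [3, §4.3].

We take $\delta=2$, $r=\log(2+\sqrt3)$, $\rho=r/2$ and $\sigma=0$. For $z$ and $w$ over $Y_0$, Theorem 4.4 gives
$$
|F_r(z,w)|\le\frac{12r}\pi+\frac{216}{4\pi}\Bigl(1+\frac{4096}{975}+\log(5+2\sqrt6)\Bigr)<134 .
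$$
Since $0<v^{-1}\log(3/2)<1$, we conclude that
$$
-134\le H_2(z,w)\le135 .
$$
The bounds obtained in [3] from the same data are $-2.87\cdot10^4$ and $1.51\cdot10^4$.

## 5. Comparison with Bruin's estimates

We fix $\delta=\cosh r>1$. The statements in [3] involve parameters $\alpha^\pm\in(0,1/2)$ and $\beta^\pm>0$, subject to $\beta^-\le\delta^{1+\alpha^-}/(\delta+1)$. For $U\ge\delta$ we put
$$
W^\pm=U\pm\beta^\pm U^{-1-\alpha^\pm}(U^2-1),\qquad \epsilon^\pm=\frac{\beta^\pm}{2\alpha^\pm\delta^{\alpha^\pm}} .
$$
Then $1\le W^-<U<W^+$. In [3], $W^-$ and $W^+$ are called $T$ and $V$.

### 5.1. The explicit constants

Suppose that $\alpha^\pm<\sigma^\pm<1/2$ and $\sigma^\pm(1-\sigma^\pm)\le\eta$. Bruin defines
$$
p_\sigma(\cosh t)=\frac{C_\sigma e^{(2-\sigma)t}+C'_\sigma e^{(1+\sigma)t}}{4\sqrt\pi}\bigl((1-e^{-2t})^{3/2}+3e^{-2t}\bigr).
$$
Here $C'_\sigma$ is a positive constant whose value we do not need, and
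$$
C_\sigma=\max\{1,\tan\pi\sigma\}\,(\sigma^{-1}-1)^{1/4}\exp\Bigl(\frac12+\frac1{12\sigma(1+2\sigma)}\Bigr).
$$
We put
$$
D^\pm=\int_\delta^\infty\frac{p_{\sigma^\pm}(U)+p_{\sigma^\pm}(W^\pm)}{|W^\pm-U|}\,\frac{dU}{U^2-1},\qquad
\Lambda^\pm=\frac{\pi D^\pm}{(2\pi-4)^2}\Bigl(\frac{\eta^{-5/4}}4+4\sqrt2\Bigr),
$$
$$
\mathcal E^\pm=\frac{\epsilon^\pm}v+\Lambda^\pm\,\frac{N_\Gamma(z,z,17)+N_\Gamma(w,w,17)}2 .
$$
In view of (3.2), the assertion of [3, Theorem 4.1] is that $-\mathcal E^+\le F_r(z,w)\le\mathcal E^-$.

**Corollary 5.1.** *For all these parameters and all $z,w\in\mathbf H$, we have $|F_r(z,w)|\le\min\{\mathcal E^+,\mathcal E^-\}$.*

*Proof.* We fix a sign and omit it from the notation. Put
$$
m=\max\{1,\delta^\alpha/\beta\},\qquad b=-\log(1-e^{-2r}),\qquad Q=\frac{e^{-\sigma r}}{1-2\sigma}(\eta^{-1}+16)\,m\Bigl(1+\frac b5\Bigr).
$$

We apply Theorem 4.4 with $\rho=e^{-b}/(4m)$. This radius satisfies $\rho\le\min\{r/2,1/4\}$ and $4\rho\le\beta\delta^{-\alpha}\le\epsilon$. Since $\coth(\rho/2)\le1+2/\rho\le9me^b$, we have
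$$
1+\eta^{-1}+4\pi L(\cosh\rho)\le\eta^{-1}+6+2\log m+2b\le(\eta^{-1}+16)\,m(1+b/5).
$$
The coefficient of the square root in Theorem 4.4 is therefore at most $e^{1/4}Q/(4\pi)<0.11\,Q$. By the inequality between the geometric and arithmetic means, it suffices to show that $\Lambda\ge0.11\,Q$.

The inequality $\tan\pi y\le4y$ on $[0,1/4]$ implies $\max\{1,\tan\pi\sigma\}\ge1/(2-4\sigma)$. The last factor in $p_\sigma$ is at least $1$. Hence
$$
p_\sigma(\cosh t)\ge\kappa e^{(2-\sigma)t},\qquad\text{where }\kappa=\frac{\sqrt{e/\pi}}{8(1-2\sigma)} .
$$
Write $U=\cosh t$ and $\max\{U,W\}=\cosh t'$, so that $t'\ge t$. We have both $|W-U|\le\beta\delta^{-\alpha}e^t/2$ and $|W-U|\le e^{t'}/2$. It follows that
$$
\frac{p_\sigma(U)+p_\sigma(W)}{|W-U|}\ge2\kappa m\,e^{(1-\sigma)t}.
$$
Using $2n+\sigma\le5n/2$ for $n\ge1$, we get
$$
D\ge2\kappa m\int_r^\infty\frac{e^{(1-\sigma)t}}{\sinh t}\,dt=4\kappa m\,e^{-\sigma r}\sum_{n\ge0}\frac{e^{-2nr}}{2n+\sigma}\ge8\kappa m\,e^{-\sigma r}\Bigl(1+\frac b5\Bigr).
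$$
Finally, $\eta\le1/4$ implies $\eta^{-5/4}/4+4\sqrt2\ge\frac{\sqrt2}4(\eta^{-1}+16)$. Thus
$$
\Lambda\ge\frac{\pi}{(2\pi-4)^2}\cdot\frac{\sqrt2}4\cdot\sqrt{e/\pi}\;Q>0.19\,Q,
$$
as required. ∎

### 5.2. The approximate spectral representation

Let $\phi_j$ ($j\ge1$) be the non-constant orthonormal eigenfunctions of $-\Delta$, with eigenvalues $s_j(1-s_j)$. Let $E_{\mathfrak c}$ be the Eisenstein series at the cusp $\mathfrak c$, normalised so that the Plancherel measure for our integral on $X$ is $d\tau/4\pi$. For a function $h$ on the spectrum, we write
$$
R[h](z,w)=\sum_{j\ge1}h(s_j)\phi_j(z)\overline{\phi_j(w)}+\sum_{\mathfrak c}\frac1{4\pi}\int_{\mathbf R}h(\tfrac12+i\tau)E_{\mathfrak c}(z,\tfrac12+i\tau)\overline{E_{\mathfrak c}(w,\tfrac12+i\tau)}\,d\tau .
$$
If $h$ is the indicator function of $|\Im s|\le T$ with $T\ge1$, then $R[h](z,z)=O(T^2)$, locally uniformly in $z$ [7, Proposition 7.2]. By the Cauchy–Schwarz inequality, $R[h]$ therefore converges absolutely and locally uniformly whenever $h(s)\ll(1+|\Im s|)^{-5/2}$.

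We define
$$
h_U^\pm(s)=\frac{2\pi}{W^\pm-U}\int_U^{W^\pm}\!\!\int_1^yP_{s-1}(u)\,du\,dy,\qquad I^\pm(s)=\frac1{2\pi}\int_\delta^\infty\frac{h^\pm_U(s)}{U^2-1}\,dU .
$$

**Corollary 5.2** (Bruin [3, Theorem 3.3]). *On $\mathbf H\times\mathbf H$ we have*
$$
-\epsilon^+/v-R[I^+]\le F_r\le\epsilon^-/v-R[I^-].
$$

*Proof.* Choose $\eta$ as in §2.3 and $\sigma>0$ as in §4.2. Theorem 4.4 gives $\limsup_{t\to\infty}|F_t(z,w)|\le4\rho/v$ for every small $\rho$, so $F_t(z,w)\to0$. By (3.1), for $w\notin\Gamma z$,
$$
F_r(z,w)=-\frac1{2\pi}\int_\delta^\infty\Bigl(N_\Gamma(z,w,U)-\frac{2\pi(U-1)}v\Bigr)\frac{dU}{U^2-1}, \tag{5.1}
$$
as an improper integral.

We next bound $h_U^\pm$ on the non-zero spectrum, omitting the sign. Implied constants may depend on the parameters, but not on $U$ or $s$. We have $W\asymp U$ and $|W-U|\asymp U^{1-\alpha}$. Lemma A.1 gives $h_U(s)\ll U^{1-\sigma}$. Integrating Legendre's equation $((y^2-1)P'_{s-1})'=-s(1-s)P_{s-1}$ twice gives
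$$
h_U(s)=\frac{-2\pi}{s(1-s)(W-U)}\Bigl(\bigl[(y^2-1)P_{s-1}(y)\bigr]_U^W-2\int_U^WyP_{s-1}(y)\,dy\Bigr).
$$
For $s=\frac12+i\tau$ with $|\tau|\ge1$, this is $O(U^{1/2+\alpha}|\tau|^{-5/2})$ by Lemma A.2. Altogether,
$$
h_U(s)\ll U^\theta(1+|\Im s|)^{-5/2},\qquad\theta=\max\{1-\sigma,\tfrac12+\alpha\}<1. \tag{5.2}
$$

Let $K_U^\pm(z,w)$ be the mean of $N_\Gamma(z,w,y)$ for $y$ between $U$ and $W^\pm$. Then
$$
K_U^-(z,w)\le N_\Gamma(z,w,U)\le K_U^+(z,w).
$$
For fixed $w$, the function $K^\pm_U(\cdot,w)$ is continuous and compactly supported on $X$. By unfolding and (4.1), its spectral expansion is
$$
K^\pm_U=\frac{h_U^\pm(1)}v+R[h_U^\pm]=\frac{2\pi(U-1)+\pi(W^\pm-U)}v+R[h_U^\pm].
$$
By (5.2), the expansion converges locally uniformly, so this identity holds pointwise.

We insert these bounds for $N_\Gamma$ in (5.1). Estimate (5.2) allows us to interchange $R$ with the integral over $U$, and
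$$
\frac12\int_\delta^\infty\frac{W^\pm-U}{U^2-1}\,dU=\pm\epsilon^\pm .
$$
This proves the inequalities for $w\notin\Gamma z$. They extend to all $z$ and $w$ by continuity. ∎

## Appendix: Two bounds on Legendre functions

Both estimates are classical, and we include proofs for completeness.

**Lemma A.1.** *For $0\le\sigma<1/2$, $\sigma\le\Re s\le1-\sigma$ and $t\ge0$, we have*
$$
|P_{s-1}(\cosh t)|\le e^{-\sigma t}/(1-2\sigma).
$$

*Proof.* Applying (4.1) to $(\Im z)^s$ at $z=i$ gives
$$
P_{s-1}(\cosh t)=\frac2\pi\int_0^{\pi/2}(e^t\sin^2\theta+e^{-t}\cos^2\theta)^{-s}\,d\theta .
$$
For real $s$ this function is convex in $s$, and by (4.1) it is invariant under $s\mapsto1-s$. Hence $|P_{s-1}|\le P_{\Re s-1}\le P_{\sigma-1}$. For $s=\sigma$, the integrand is at most $e^{-\sigma t}(2\theta/\pi)^{-2\sigma}$, and integrating this gives the claim. ∎

**Lemma A.2.** *For $t>0$ and real $\tau$ with $|\tau|\ge1$, we have $P_{-1/2+i\tau}(\cosh t)\ll(|\tau|\sinh t)^{-1/2}$, with an absolute implied constant.*

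*Proof.* Mehler's integral [5, §3.7] states that
$$
P_{-1/2+i\tau}(\cosh t)=\frac{\sqrt2}\pi\int_{\mathbf R}f(x)\cos\tau x\,dx,
$$
where $f(x)=(\cosh t-\cosh x)^{-1/2}$ on $[0,t)$ and $f=0$ elsewhere. Put $k=\pi/|\tau|$. Translation by $k$ changes the sign of the cosine, and $f$ is non-decreasing on $(-\infty,t)$. Therefore
$$
\Bigl|\int f(x)\cos\tau x\,dx\Bigr|\le\frac12\int|f(x)-f(x-k)|\,dx=\int_{t-k}^tf(x)\,dx .
$$
For $\max\{0,t-\pi\}\le x<t$, we have
$$
\cosh t-\cosh x\ge(t-x)\sinh\frac{t+x}2\gg(t-x)\sinh t .
$$
The last integral is thus $O\bigl((k/\sinh t)^{1/2}\bigr)$. ∎

## References

[1] A. Aryasomayajula, Bounds for Green's functions on noncompact hyperbolic Riemann orbisurfaces of finite volume. arXiv:1401.4682.

[2] C. Beltrán, V. de la Torre and F. Lizarte, Lower bound for the Green energy of point configurations in harmonic manifolds. arXiv:2212.12526.

[3] P. Bruin, An approximate spectral representation and explicit bounds for Green functions of Fuchsian groups. arXiv:1205.6306, version dated 19 July 2012.

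[4] P. Bruin, Explicit bounds on automorphic and canonical Green functions of Fuchsian groups. *Mathematika* **60** (2014), 257–306.

[5] A. Erdélyi, W. Magnus, F. Oberhettinger and F. G. Tricomi, *Higher Transcendental Functions*, Volume I. McGraw-Hill, 1953.

[6] A. Gorodnik and A. Nevo, Counting lattice points. *Journal für die reine und angewandte Mathematik* **663** (2012), 127–176. arXiv:0903.1515.

[7] H. Iwaniec, *Introduction to the Spectral Theory of Automorphic Forms*. Revista Matemática Iberoamericana, Madrid, 1995.

[8] J. Jorgenson and J. Kramer, Bounds on canonical Green's functions. *Compositio Mathematica* **142** (2006), 679–700.

[9] H. H. Kim, Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$. With appendices by D. Ramakrishnan and by H. H. Kim and P. Sarnak. *Journal of the American Mathematical Society* **16** (2003), 139–183.
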